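\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Invariants of generic immersions, loops, and parallel copies]
{Invariants of generic immersions,\\ loops, and parallel copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of Ekholm's theorems on the invariants $\Lambda$
and $L$ of generic immersions $M^{nm-1}\to\R^{n(m+1)-1}$. The invariants
are shown to exist without homological conditions on $M$. For spheres in
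codimension two, $L$ is shown to be divisible by every proper divisor of
$m+1$, which implies the known restrictions in terms of Bernoulli numbers.
\end{abstract}
\maketitle

\section{Introduction}
An immersion is \emph{generic} if its sheets are in general position
wherever they meet. In the space $\F$ of immersions of a closed manifold
into Euclidean space, the non-generic ones make up the \emph{discriminant}
$\Si$. An \emph{invariant of generic immersions} is a function which is
constant on each component of $\F-\Si$. One may ask which rules for
changing across $\Si$ are obeyed by some invariant, and which values that
invariant takes.

In \cite{A}, Arnold introduces the strangeness of a plane curve, which
changes only at triple points. In \cite{E}, Ekholm finds analogs $\Lambda$
and $L$ for immersions $M^{nm-1}\to\R^{n(m+1)-1}$, which change only at
$(m+1)$-fold points. He assumes that $H_{n-1}(M)$ and $H_n(M)$ vanish,
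defines the invariants as corrected linking numbers, and computes their
jumps from normal forms of versal deformations. For spheres in codimension
two he then relates the values of $L$ to Bernoulli numbers. This step uses
connected sums, the additivity of the Smale invariant, and the theorem of
Hughes and Melvin \cite{HM} on the Smale invariants of knots. In \cite{ES},
Ekholm and Sz\H ucs express $L$ through the multiple points of a bounding
immersion. In \cite{Ta}, Tanabe generalizes their formula by means of a
relative version of Herbert's multiple point formula \cite{H}.

Here we prove the existence theorem and the divisibility theorem of
\cite{E}, each by one count. For the first, we show that the
$(m+1)$-fold points in a \emph{loop} of immersions cancel. No linking
number, normal form or self-tangency has to be examined, and the
conditions on the homology of $M$ drop out. For the second, we take $m+1$
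\emph{parallel copies} of the immersion and compute one winding number by
splitting them into groups of $a$ and $m+1-a$. This gives
\[
a!\,(m+1-a)!\ \text{ divides }\ m!\,L\qquad(0<a<m+1),
\]
and the rest is arithmetic. The theorem of Hughes and Melvin is not
needed. Homotopy groups enter only when $m+1$ is a power of $2$, where we
keep Ekholm's short appeal to Smale and Bott. Both results come out
stronger than in \cite{E}, and we know of no earlier statement of the
stronger forms. The third theorem of \cite{E}, on the invariants $J$ and
$J_r$, is independent of these two and is not treated.

The tools are not new. Constructing an invariant by checking loops is
standard in Arnold's theory, see for example \cite{Tc}. Lemma~\ref{push}
is the usual push-off proof of Herbert's formula, compare \cite{R,EG}; we
include the proof. The winding number is the $r$-linking number of an
ornament \cite{AMSW}. The rays along which we compute it, and the use of
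binomial coefficients, are taken from the work of Avvakumov, Karasev and
Skopenkov \cite{AKS} on equivariant maps, which follows \"Ozaydin
\cite{O}. Similar divisibility occurs in Baues' study \cite{Ba} of Hopf
invariants for reduced products of spheres.

\section{Statements of the main results}
Let $m,n>1$ and let $M$ be a closed manifold of dimension $nm-1$.
Throughout,
\[
r=m+1,\qquad N=nr-1,
\]
and $\F$ is the space of immersions $M\to\R^N$. Let $D\subset\F$ be the
set of immersions with a point of multiplicity at least $r$. It is closed,
and $D\subset\Si$ since $nr>N$.

We use the terminology of \cite{E}. For $i=1,2$, the codimension $i$
submanifold $\Si^i$ of $\F$ consists of the immersions which occur in
generic families with $i$ parameters, but not in those with fewer. The
\emph{jump} $\nabla\phi$ of an invariant $\phi$ at a point of $\Si^1$ is
its value on the positive side minus its value on the negative side. A
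choice of sides matters only for non-zero integer jumps, and is made in
Section~\ref{coor}. The invariant has \emph{order zero} if
$\nabla\phi=0$. It is of \emph{first order} if $\nabla\phi$ agrees at the
two ends of every \emph{admissible} path. By this we mean a smooth path in
$\Si^1\cup\Si^2$, with ends in $\Si^1$, whose velocity at points of
$\Si^2$ is not tangent to $\Si^2$.

\begin{thm}\label{exist}
Let $M^{nm-1}$ be any closed manifold, $m,n>1$.
\begin{itemize}
\item[(a)] If $m$ is even, there is a first order $\Z_2$-valued invariant
$\Lambda$ with jump $1$ on $\Si^1\cap D$ and jump $0$ on $\Si^1-D$.
\item[(b)] If $n$ is even and $M$ is oriented, there is a first order
integer-valued invariant $L$ with jump $m+1$ on $\Si^1\cap D$ and jump $0$
on $\Si^1-D$.
\end{itemize}
In both cases the invariant is unique up to invariants of order zero.
\end{thm}

This is \cite[Theorem 1]{E} without the hypothesis
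$H_{n-1}(M)=0=H_n(M)$. The proof is completed in Section~\ref{pfexist}.

For spheres in codimension two, $L$ is normalized as in \cite{E}: it is
the linking number of the $m$-fold curve with a parallel copy of the
sphere (Section~\ref{link}).

\begin{thm}\label{div}
Let $f\colon S^{2m-1}\to\R^{2m+1}$, $m>1$, be a generic immersion.
\begin{itemize}
\item[(a)] Every positive divisor of $m+1$ smaller than $m+1$ divides
$L(f)$.
\item[(b)] If $m$ is odd, then $m+1$ divides $L(f)$.
\end{itemize}
\end{thm}

Let $B_j$ be the $j$th Bernoulli number ($B_1=\frac16$,
$B_2=\frac1{30},\dots$) and let $\mu_j$ be the denominator of $B_j/4j$.

\begin{cor}[{\cite[Theorem 2]{E}}]\label{bern}
Let $f$ be as in Theorem~\ref{div}.
\begin{itemize}
\item[(a)] For $m=4j+1$, $L(f)$ is a multiple of $2j+1$.
\item[(b)] For $m=4j+3$, $L(f)$ is a multiple of $4j+4$.
\item[(c)] For $m=2j$, $L(f)$ is a multiple of $p^i$ whenever $p$ is prime
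and, for some $k\ge0$, $p^{i+k}\mid 2j+1$ and $p^{k+1}\nmid\mu_j$.
\end{itemize}
\end{cor}

Theorem~\ref{div} and Corollary~\ref{bern} are proved in
Section~\ref{pfdiv}.

\section{Multiple points of regular homotopies}
In this section we show that the $r$-fold points of a loop cancel. The two
cases of Theorem~\ref{exist} are treated together. Coefficients are $\Z_2$
in case (a) and $\Z$ in case (b), and orientations concern case (b) only.

\subsection{Traces}
Let $f_t$, $t\in P$, be either a loop in $\F$, with $P=S^1$, or a path,
with $P=[0,1]$. Paths are assumed to have generic ends and to be constant
near them. Put $X=M\times P$. The \emph{trace} is the immersion
\[
F\colon X\to\R^N\times P,\qquad F(x,t)=(f_t(x),t).
\]
We take the fiber of its normal bundle $\nu$ at $(x,t)$ to be the
orthogonal complement of $df_t(T_xM)$ in $\R^N$. The family is
\emph{generic} if $F$ is self-transverse. By the multijet transversality
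theorem \cite{GG}, a small perturbation, fixing the ends, makes any family
generic.

For a generic family, let $Y_k$ be the set of $k$-element subsets of $X$
on which $F$ is constant, and let $X_k$ be the set of such subsets with
one point marked. These are compact manifolds of dimension $n(r-k)$. The
map $F$ immerses $Y_k$ in $\R^N\times P$, the marked point maps $X_k$ to
$X$, and $X_k\to Y_k$ is a $k$-fold covering. Note that $X_1=X$. The
normal space of $Y_k$ is the sum of $k$ fibers of $\nu$. In case (b) these
are oriented and even-dimensional, so their order is irrelevant, and $Y_k$
and $X_k$ are oriented.

Let $T(F)$ be the algebraic number of points of the finite set $Y_r$. Then
$X_r$ has algebraically $r\,T(F)$ points. The number $T$ is additive under
composition of paths and changes sign when a path is reversed.

\subsection{Pushing a trace off itself}
The map $(x,v)\mapsto F(x)+v$ is a local diffeomorphism along the zero
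section of $\nu$. By compactness there is therefore $\delta>0$ such that,
for $v\in\nu_x$ and $v'\in\nu_{x'}$ of length at most $\delta$,
\begin{equation}\label{sep}
F(x)+v=F(x')+v'\quad\Longrightarrow\quad
(x,v)=(x',v')\ \text{ or }\ \dist(x,x')>\delta .
\end{equation}

\begin{lma}\label{push}
Let $1\le k\le m$, and let $s$ be a section of $\nu$ whose pull-back to
$X_k$ vanishes transversally, along $Z\subset X_k$. If $P=[0,1]$, assume
that $k=m$ and that $Z$ misses the boundary. Then for small $\eps>0$ the
map $F'=F+\eps s$ is transverse to $Y_k$, and the manifold
\[
Q=\{(x,y)\in X\times Y_k\colon F'(x)=F(y)\}
\]
is $X_{k+1}\sqcup Z$, with the same orientation and, up to homotopy, the
same map to $X$.
\end{lma}

\begin{proof}
Let $(x,y)\in Q$. If $x$ is within distance $\delta$ of a point of $y$,
then \eqref{sep} shows that $x\in y$ and $s(x)=0$. So this part of $Q$ is
$Z$. In a tubular neighborhood of the sheet through $x$, the manifold
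$Y_k$ lies in the zero section and $F'$ is the graph of $\eps s$. This
gives transversality and the orientation along $Z$.

Now consider the part of $Q$ where $\dist(x,y)>\delta$. It is compact,
since we have just seen that the distance never equals $\delta$. For
$\eps=0$ it is $X_{k+1}$, and it is cut out transversally because $F$ is
self-transverse. Hence for small $\eps$ it moves only by an isotopy.
\end{proof}

\subsection{Loops}
\begin{prp}\label{loop}
In both cases of Theorem~\ref{exist}, every generic loop has $T(F)=0$.
\end{prp}

\begin{proof}
Let $e\in H^n(X)$ be the Euler class of $\nu$, taken mod $2$ in case (a).
In Lemma~\ref{push}, $Z$ represents $e\cap[X_k]\in H_*(X)$. A translation
of $\R^N$ moves $F'$ away from $F(X)$, so $Q$ is null-homologous in $X$.
Thus $[X_{k+1}]=-e\cap[X_k]$ for $1\le k\le m$, and
\[
(m+1)\,T(F)=\pm\langle e^m,[X]\rangle .
\]
Write $e=\alpha+\beta\theta$, where $\alpha,\beta$ come from $M$ and
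$\theta$ generates $H^1(S^1)$. Since $\theta^2=0$, and $\alpha^m=0$ for
dimensional reasons,
\[
e^m=m\,\alpha^{m-1}\beta\,\theta .
\]
In case (a) we have $m=0$ and $m+1=1$ in $\Z_2$, so $T(F)=0$.

In case (b) pass to rational coefficients. The class
$e^2=\alpha^2+2\alpha\beta\theta$ is the top Pontryagin class of $\nu$
\cite[\S15]{MS}. As $\nu\oplus TM$ is trivial, the Pontryagin classes of
$\nu$ come from $M$. Hence $\alpha\beta=0$. Since $m\ge2$, this gives
$e^m=0$ and $T(F)=0$.
\end{proof}

\section{The coorientation and the proof of Theorem~\ref{exist}}

\subsection{The discriminant near an $r$-fold point}\label{coor}
Suppose that $r$ sheets of $g\in\F$ pass through a point $q$, with normal
spaces $\nu_1,\dots,\nu_r$. Consider the projection
$A\colon\R^N\to\nu_1\oplus\dots\oplus\nu_r$, whose target has dimension
$N+1$. Call $q$ \emph{ordinary} if there is no further sheet through $q$,
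if $A$ is injective, and if the image of $A$ contains no $\nu_i$. The last
condition then says that any $m$ of the sheets are in general position.

Having an $r$-fold point is a condition of codimension one on multijets.
Failure of the three requirements adds $n$, $2$ and $n$ to the
codimension, respectively. So for $g\in\Si^1\cup\Si^2$, every point of
multiplicity at least $r$ is ordinary.

Let $V$ be the quotient of $(\R^N)^r$ by its diagonal. Then
$\dim V=\dim M^r+1$. If $q$ is ordinary, the map $M^r\to V$ induced by $g$
has injective differential at the $r$-tuple of preimages of $q$, and sends
this tuple to $0$. By the implicit function theorem, the immersions near
$g$ which keep this $r$-fold point form a smooth hypersurface
$H\subset\F$. A path crosses $H$ transversally exactly when the
corresponding $r$-fold point of its trace is transverse. In case (b) we
coorient $H$ by calling the crossing positive if that point is positive.

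Equivalently, the sign is the one with which the intersection of $m$ of
the sheets passes through the remaining sheet. This is the coorientation
of \cite[Section 6.1]{E}, up to an overall sign convention which is
absorbed by replacing $L$ with $-L$.

\begin{lma}\label{first}
The ends of an admissible path lie both in $D$ or both outside $D$.
\end{lma}

\begin{proof}
Since $D$ is closed, it suffices to show that a path which is at
$g\in D$ stays in $D$ at all nearby times. If $g\in\Si^1$, its ordinary
point is its only degeneracy, and $\Si=H$ near $g$. If $g\in\Si^2$, it has
exactly one more degenerate point, also of codimension one. The two points
have disjoint preimages and can be perturbed independently. So near $g$,
$\Si$ is the union of two hypersurfaces $H$ and $H'$ which meet
transversally along $\Si^2$. The velocity of the path is not tangent to
both, so the path stays in one of them.

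Thus the path can fail to stay in $D$ only by running in $H'$ and meeting
$D$ at an isolated time, at a point of $\Si^2$. Such times may be ignored,
since the path is outside $D$ just before and just after them. So the
property of lying in $D$ is the same at all times when the path is in
$\Si^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{exist}}\label{pfexist}
Choose a generic base point in each component of $\F$. For a generic
immersion $f$, let $\tau(f)=T(F)$, where $F$ is the trace of a generic
path from the base point to $f$. Two such paths form a generic loop, so
$\tau$ is well defined by Proposition~\ref{loop}.

Generic immersions close to a point of $\F-D$ are joined by a generic path
in $\F-D$, and such a path has $T=0$. Hence $\tau$ is an invariant of
generic immersions, with jump $0$ on $\Si^1-D$. A short path crossing
$\Si^1\cap D$ positively has exactly one $r$-fold point, of sign $+1$, so
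there the jump is $1$. By Lemma~\ref{first}, $\tau$ is of first order.

Put $\Lambda=\tau$ in case (a) and $L=(m+1)\tau$ in case (b). Two
invariants with the same jumps differ, by definition, by an invariant of
order zero. \qed

\section{Parallel copies of spheres in codimension two}
In this section $n=2$, $M=S^{2m-1}$, $N=2m+1$, and $f\colon M\to\R^N$ is a
generic immersion.

\subsection{Linking numbers}\label{link}
Since $H^2(M)=0=H^1(M)$, there is a unit normal field $s$ along $f$,
unique up to homotopy. Put $f^u=f+us$. Choose $\delta>0$ and then
$\eps>0$ so small that $f^\eps$ is generic and the following hold for all
parameters $u,u',u_i\in[0,\eps]$.
\begin{itemize}
\item[(i)] If $f^u(x)=f^{u'}(x')$, then $(x,u)=(x',u')$ or
$\dist(x,x')>\delta$.
\item[(ii)] No points $x_1,\dots,x_r$ at mutual distances at least
$\delta$ satisfy $f^{u_1}(x_1)=\dots=f^{u_r}(x_r)$.
\end{itemize}
Here (i) is \eqref{sep} for a constant family. If (ii) failed for
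arbitrarily small $\eps$, then in the limit $f$ would have an $r$-fold
point.

Let $\Delta_a(f)$ be the manifold of $a$-element subsets of $M$ on which
$f$ is constant. Like $Y_a$, it is oriented. It is closed, of dimension
$N-2a$, and immersed in $\R^N$. If $a+b=r$ with $a,b>0$, then by (i) and
(ii) the images of $\Delta_a(f)$ and $\Delta_b(f^\eps)$ are disjoint.
Their dimensions add up to $N-1$. Define
\[
L_a(f)=\lk\bigl(\Delta_a(f),\Delta_b(f^\eps)\bigr),\qquad
L(f)=L_m(f)=\lk\bigl(\Delta_m(f),f^\eps(M)\bigr).
\]

\begin{rmk}
Up to the sign convention, $L(f)$ is the number defined in
\cite[Section 4]{E}. There the sphere is kept fixed and the $m$-fold curve
is shifted along a vector field whose component normal to each of the $m$
sheets is $s$. (The correction term in \cite{E} vanishes, because $s$ is
defined on all of $M$ and $H_1(M)=0$.) Move the curve back while moving
the sphere along $-s$ at the same speed. The two stay disjoint, and $-s$
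is homotopic to $s$.
\end{rmk}

\begin{lma}\label{jump}
For a generic path from $f_0$ to $f_1$, $L(f_1)-L(f_0)=r\,T(F)$, with a
suitable sign convention for $\lk$.
\end{lma}

\begin{proof}
The difference of the linking numbers at the ends is the intersection
number of $Y_m$ with $F+\eps s$ in $\R^N\times[0,1]$, where $s$ is a unit
section of the trivial bundle $\nu$. Apply Lemma~\ref{push} with $k=m$ and
$Z=\emptyset$.
\end{proof}

So $L$ is an invariant as in Theorem~\ref{exist}\,(b). It vanishes on
embeddings.

\subsection{One winding number}
\begin{lma}\label{wind}
If $a+b=r$ and $a,b>0$, then $m!\,L(f)=\pm\,a!\,b!\,L_a(f)$.
\end{lma}

\begin{proof}
Let $V=(\R^N)^r/\text{diagonal}$ as before. For $u\in[0,\eps]^r$ define
\[
G_u\colon M^r\to V,\qquad
G_u(x_1,\dots,x_r)=\bigl[f^{u_1}(x_1),\dots,f^{u_r}(x_r)\bigr].
\]
If $u_1<\dots<u_r$, then $G_u$ misses $0$ by (i) and (ii). Such $u$ form a
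convex set, so the winding number $d$ of $G_u$ about $0$ does not depend
on $u$. We show that $d=\pm a!\,b!\,L_a(f)$ for every $a$. Comparison with
$a=m$ then proves the lemma.

The number $L_a(f)$ is the degree of the map
$\gamma\colon\Delta_a(f)\times\Delta_b(f^\eps)\to S^{N-1}$ which gives the
direction of the difference of the two image points. Let $w$ be a regular
value of $\gamma$. Compute $d$ as the intersection number of $G_u$ with
the ray through $[w,\dots,w,0,\dots,0]$, where $w$ occurs $a$ times. That
is, count algebraically the solutions $(x,\lambda)$, $\lambda\ge0$, of
\begin{equation}\label{ray}
f^{u_1}(x_1)=\dots=f^{u_a}(x_a)
=f^{u_{a+1}}(x_{a+1})+\lambda w=\dots=f^{u_r}(x_r)+\lambda w .
\end{equation}
Let $U\subset M^r$ be the open set on which $x_1,\dots,x_a$ are at mutual
distances greater than $\delta$, and so are $x_{a+1},\dots,x_r$. By (i),
all solutions have $x\in U$.

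Now move $u$ linearly to $u^0=(0,\dots,0,\eps,\dots,\eps)$, with $a$
zeros. By (i), no solution ever has $x\in\partial U$. We have $u_i<u_j$
for $i\le a<j$ throughout, so by (i) and (ii) no solution with $x\in U$
ever has $\lambda=0$. Hence $d$ is also the algebraic number of solutions
with $x\in U$ for $u=u^0$.

For $u=u^0$, the equations within the two groups cut out, transversally in
$U$, the $a!\,b!$-fold covering of $\Delta_a(f)\times\Delta_b(f^\eps)$
obtained by ordering the two subsets. Since the codimension is even, the
orientation so induced is that of the covering, up to a sign depending
only on $a$ and $b$. The remaining equation says that $\gamma=w$.
Therefore $d=\pm a!\,b!\,\deg\gamma$.
\end{proof}

\subsection{Proofs of Theorem~\ref{div} and Corollary~\ref{bern}}
\label{pfdiv}
\begin{proof}[Proof of Theorem~\ref{div}]
(a) It suffices to treat a divisor $a<r$ of $r$ which is a power of a
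prime $p$. Dividing the identity of Lemma~\ref{wind} by $(a-1)!\,(r-a)!$
gives
\[
\binom{r-1}{a-1}L(f)=\pm\,a\,L_a(f),\qquad\text{where}\quad
\binom{r-1}{a-1}=\prod_{i=1}^{a-1}\frac{r-i}{i}.
\]
For $0<i<a$ the numbers $r-i$ and $i$ contain the same power of $p$,
because $a\mid r$. So the binomial coefficient is prime to $p$, and $a$
divides $L(f)$.

(b) Here $r$ is even. Unless it is a power of $2$, it is the product of
two coprime proper divisors, and (a) applies. If it is a power of $2$,
then $4\mid r$, so $k=2m-1$ is congruent to $5$ mod $8$, and we argue as
in \cite{E}. By Smale \cite{S}, the regular homotopy classes of immersions
$S^k\to\R^{k+2}$ are in bijection with $\pi_k(SO(k+2)/SO(2))$, which is
$\pi_k(SO)$ for $k\ge3$. By Bott \cite{Bo}, this group is zero for
$k\equiv5$ mod $8$. So $f$ is regularly homotopic to an embedding, and
$r\mid L(f)$ by Lemma~\ref{jump}.
\end{proof}

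\begin{proof}[Proof of Corollary~\ref{bern}]
Parts (a) and (b) are contained in Theorem~\ref{div}\,(b). In (c), $p^i$
divides $m+1=2j+1$, so by Theorem~\ref{div}\,(a) we need only exclude
$p^i=2j+1$. In that case $k=0$, so $p\nmid\mu_j$; moreover $p-1$ divides
$2j$. But by the von Staudt--Clausen theorem \cite[Appendix B]{MS}, every
prime $p$ with $p-1\mid 2j$ divides the denominator of $B_j$, and hence
divides $\mu_j$. This is a contradiction.
\end{proof}

\section{Remarks and problems}
Nothing in this section is used in the proofs above.

\subsection{The linking formula}
When $H_{n-1}(M)=0=H_n(M)$, Lemma~\ref{push} also gives the explicit
invariants of \cite{E}. For a generic $f$, choose a normal field $s$ with
no zeros on the preimage of the $m$-fold points, and an $n$-chain $C$ in
$M$ bounded by this preimage. Let $z$ be the algebraic number of zeros of
$s$ on $C$, and put
\[
\ell(f)=\lk\bigl(\Delta_m(f),(f+\eps s)(M)\bigr)-z .
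\]
Along a generic path the linking number changes by $r\,T(F)+\#Z$. The
chains at the two ends close $X_m$ up to an $n$-cycle in $M\times[0,1]$.
This cycle bounds, so $\#Z$ is the change of $z$. Thus $\ell$ changes by
$r\,T(F)$. In particular it does not depend on $s$ or $C$, and it has the
jumps of Theorem~\ref{exist}.

\subsection{The range of $L$}
The examples in \cite[Section 9.1]{E} realize every multiple of $m+1$ as a
value of $L$ on $S^{2m-1}$. By Theorem~\ref{div}, the range of $L$ is
therefore exactly $(m+1)\Z$ unless $m+1$ is a power of an odd prime. For
instance, it is $6\Z$ for $S^9\to\R^{11}$ and $15\Z$ for
$S^{27}\to\R^{29}$, where Corollary~\ref{bern} gives only divisibility by
$3$ and by $5$.

If $m+1=p^h$ with $p$ an odd prime, all values lie in $p^{h-1}\Z$. For
$m+1=3$ every integer occurs \cite{E2}. The following question is not
decided here.

\emph{For which other odd prime powers $m+1$ does $L$ take a value which
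is not divisible by $m+1$?}

\end{document}
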